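\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Sharp Bound on the Number of Eigenvalues of a Quasiperiodic Jacobi Matrix in a Short Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n\times n$ sections of analytic quasiperiodic Jacobi operators, possibly singular, near an energy $E_0$ with positive Lyapunov exponent and acceleration $\kappa$. If $\|k\omega\|\gtrsim k^{-\tau}$, then for every phase and every $n$ at most $2\kappa+2$ eigenvalues lie within $cn^{-2\kappa\tau}$ of $E_0$. This replaces the bound $(\log n)^{C_0}$ of Binder and Voda. The number $2\kappa+2$ is attained, the factor $2\kappa$ in the exponent cannot be lowered, and neither hypothesis can be dropped. We also find the optimal order for the number of zeros of the Dirichlet determinant in a disk of radius $1/n$. For frequencies of bounded type it is the iterated logarithm $\log^*n$.
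\end{abstract}

\section{Introduction}

Fix an irrational $\omega$ and real analytic functions $a:\TT\to\RR$ and $b:\TT\to\CC$, where $\TT=\RR/\ZZ$ and $b\not\equiv0$. They extend holomorphically to a strip around $\TT$ in $\CC/\ZZ$, and so does $\tilde b(z)=\overline{b(\bar z)}$. The associated Jacobi operator is
\[
[H(z)\psi](k)=-b(z+(k+1)\omega)\psi(k+1)-\tilde b(z+k\omega)\psi(k-1)+a(z+k\omega)\psi(k).
\]
It is self-adjoint for $z\in\TT$. Its restriction to $[0,n-1]$ is denoted by $H^{(n)}(z)$. We write $L(E)$ for the Lyapunov exponent and $\kappa(E)$ for Avila's acceleration \cite{A}, both defined in \eqref{eq:L}. When $L(E)>0$, the acceleration is a nonnegative integer. For trigonometric polynomials it is at most $\max(\deg a,\deg b)$.

We ask how many eigenvalues of $H^{(n)}(x)$ can gather near an energy $E_0$ with $L(E_0)>0$, when no phase $x$ and no length $n$ is excluded. Binder and Voda \cite{BV} considered frequencies with
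\begin{equation}\label{eq:SDC}
\|k\omega\|\ge\frac{c_\omega}{k(\log(k+1))^{\alpha}},\qquad k\ge1,
\end{equation}
where $\alpha>1$. They showed that at most $(\log n)^{C_0}$ eigenvalues lie within $n^{-C_1}$ of $E_0$, and that $\det(H^{(n)}(\cdot)-E_0)$ has at most $(\log n)^{C_0}$ zeros in any disk of radius $1/n$ centered on $\TT$. Here $C_0$ and $C_1$ are large constants. The Schr\"odinger case $b\equiv1$ goes back to Goldstein and Schlag \cite[Proposition 4.9]{GS08}. Geng and Tao \cite{GT} extended the underlying large deviation estimates to Brjuno--R\"ussmann frequencies.

Bounds independent of $n$ are known for the zeros in much smaller disks, provided the endpoints of the interval may be moved. See \cite[Theorem 1.4]{GS08} and Tao and Voda \cite[Proposition 5.3]{TV} for bounds in terms of the degree, and Han and Schlag \cite{HS1,HS2} for bounds in terms of the acceleration. In those papers they lead to estimates for the number of eigenvalues averaged over the phase. For an arbitrary phase and length, we know of no bound better than the polylogarithmic one.

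We only assume the general Diophantine condition
\begin{equation}\label{eq:DC}
\|k\omega\|\ge c_\omega k^{-\tau},\qquad k\ge1,
\end{equation}
with some $\tau\ge1$. The frequency enters our bounds through
\[
K_n(r)=\max_{x\in\TT}\#\{0\le k<n:\ \|x+k\omega\|\le r\},
\]
which equals $1$ when $2r<c_\omega n^{-\tau}$. Let $\log^*n$ be the number of times the logarithm must be applied to $n$ to obtain a number at most $1$. Eigenvalues and zeros are counted with multiplicity.

\begin{mainthm}
Let $\omega$ satisfy \eqref{eq:DC}, let $E_0\in\RR$ satisfy $L(E_0)>0$, and put $\kappa=\kappa(E_0)$. There are an open interval $I\ni E_0$ and constants $c_0,C_0>0$, depending only on $a,b,\omega,E_0$, such that the following hold for all $E\in I$ and all $x\in\TT$.
\begin{enumerate}
\item[(i)] For $n\ge1$ and $0<r\le1$, the number of eigenvalues of $H^{(n)}(x)$ within distance $c_0r^{2\kappa}$ of $E$ is at most
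\[2\kappa K_{2n}(r)+2.\]
\item[(ii)] For $n\ge C_0$ and $0<r\le1/n$, the number of zeros of $\det(H^{(n)}(\cdot)-E)$ in $\{|z-x|\le r\}$ is at most
\[2\kappa K_n(2r)+4\kappa\log^*n+C_0.\]
\end{enumerate}
\end{mainthm}

\begin{cor}\label{cor}
In this setting, at most $2\kappa+2$ eigenvalues of $H^{(n)}(x)$ lie within $cn^{-2\kappa\tau}$ of $E$. If $\omega$ satisfies \eqref{eq:SDC} and $n$ is large, then at most $2\kappa+2$ eigenvalues lie within $c\,(n(\log n)^\alpha)^{-2\kappa}$ of $E$, and the determinant has at most $C(\log n)^{\alpha/2}$ zeros in $\{|z-x|\le1/n\}$. If \eqref{eq:DC} holds with $\tau=1$, it has at most $4\kappa\log^*n+C$ zeros there.
\end{cor}

Thus in the eigenvalue estimate of \cite{BV} one can take any $C_1>2\kappa$ and replace $(\log n)^{C_0}$ by $2\kappa+2$. The next result shows that these estimates are optimal.

\begin{thm}\label{thm:sharp}
In each case below there are $a,b$ with the stated properties.
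\begin{enumerate}
\item[(a)] Given an irrational $\omega$ and an integer $\kappa\ge0$: $L(0)>0$, $\kappa(0)=\kappa$, and for infinitely many $n$ the matrix $H^{(n)}(0)$ has at least $2\kappa+2$ eigenvalues in $[-Ce^{-n},Ce^{-n}]$.
\item[(b)] Given an irrational $\omega$ and an integer $\kappa\ge1$: $L(0)>0$, $\kappa(0)=\kappa$, and for all $n,r$ there is $x$ such that $H^{(n)}(x)$ has at least $K_n(r)$ eigenvalues in $[-Cr^{2\kappa},Cr^{2\kappa}]$ and $\det H^{(n)}(\cdot)$ has at least $2\kappa K_n(r)$ zeros in $\{|z-x|\le r\}$.
\item[(c)] Given $\omega$ satisfying \eqref{eq:DC}: $L(0)>0$, $\kappa(0)=1$, and for infinitely many $n$ the function $\det H^{(n)}(\cdot)$ has at least $\log^*n-C$ zeros in some disk of radius $\exp(-n^{1/12})$ centered on $\TT$.
\item[(d)] Given $\omega$ with $\liminf_{q\to\infty}q\|q\omega\|\log q=0$, which holds for almost every $\omega$: $L(0)=0$, and for every $C_1$ there are infinitely many $n$ such that every $H^{(n)}(x)$ has at least $\sqrt n$ eigenvalues in $[0,n^{-C_1}]$.
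\end{enumerate}
\end{thm}

Since $K_n(r)\ge2nr$ for $r\le1/2$, part (b) gives a positive power of $n$ eigenvalues within $n^{-C_1}$ of $0$ whenever $C_1<2\kappa$. It also shows that \eqref{eq:DC} is the exact frequency condition for bounds of this kind. Indeed, if \eqref{eq:DC} fails for every $\tau$, then for each $C$ we have $K_n(n^{-C})\ge\sqrt n$ for infinitely many $n$: take $n=q^2$ with $\|q\omega\|\le q^{-2C-1}$. The power $\alpha/2$ in Corollary \ref{cor} is optimal too. If the partial quotients and denominators of $\omega$ satisfy $a_{s+1}\asymp(\log q_s)^\alpha$, then \eqref{eq:SDC} holds and $K_n(1/n)\ge\lfloor\sqrt{a_{s+1}}\rfloor$ for $n=q_s\lfloor\sqrt{a_{s+1}}\rfloor$.

In our examples $b$ has zeros, so they say nothing about optimality within the Schr\"odinger class. For that class, Ye and You \cite{YY} showed that the related H\"older exponent $1/(2\kappa)$ of the integrated density of states cannot be improved. We do not claim that the coefficient $4\kappa$ in (ii) is best possible.

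The proof uses neither large deviation theorems nor the Avalanche Principle. Its input is the theorem of Avila, Jitomirskaya and Sadel \cite{AJS} on domination at complex phases. Several ideas come from earlier work. Han and Schlag \cite{HS1} found that the determinant has about $2\kappa n$ zeros near $\TT$. Approximate additivity of zero counts, and the device of adjusting endpoints, are due to Goldstein and Schlag \cite{GS08,GS11}. Ge and Jitomirskaya \cite{GJ} recently proved, using duality, that in the Schr\"odinger case a typical spectral energy with $L>0$ is an eigenvalue for exactly $2\kappa$ orbits of phases. The points $\zeta_j$ of Proposition \ref{prop:orbits} play the role of their phases, and the winding count in Lemma \ref{lem:lines} parallels their count for the trace.

\section{Preliminaries}

We first set up notation and outline the argument. For a finite interval $\Lambda\subset\ZZ$, let $H_\Lambda$ be the restriction of $H$ to $\Lambda$, and put
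\[
f_\Lambda(z)=\det(H_\Lambda(z)-E),\qquad G_\Lambda(z)=(H_\Lambda(z)-E)^{-1},\qquad f_n=f_{[0,n-1]},\qquad f_\emptyset=1.
\]
The energy is always real, so $H_\Lambda(\bar z)=H_\Lambda(z)^*$ and $f_\Lambda(\bar z)=\overline{f_\Lambda(z)}$. With $B=b\tilde b$, let
\[
A(z)=\begin{pmatrix}a(z)-E&-B(z)\\1&0\end{pmatrix},\qquad A_n(z)=A(z+(n-1)\omega)\cdots A(z).
\]
Then $f_n$ is the upper left entry of $A_n$. The functions
\[
L^a(y,E)=\lim_{n\to\infty}\frac1n\int_\TT\log\|A_n(x+iy)\|\,dx,\qquad D(y)=\int_\TT\log|b(x+iy)|\,dx
\]
are finite and convex in $y$, and $L^a$ is even in $y$. Conjugation by $\operatorname{diag}(1,b)$ turns $A(z)$ into $b(z+\omega)$ times the usual transfer matrix. Accordingly
\begin{equation}\label{eq:L}
L(E)=L^a(0,E)-D(0),\qquad \kappa(E)=\lim_{y\downarrow0}\frac{L^a(y,E)-L^a(0,E)}{2\pi y}.
\end{equation}

Through Section \ref{sec:green} we assume the hypotheses of the Main Theorem and write
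\[
\gamma=L(E_0)/2,\qquad d=2\kappa(E_0),\qquad P=10(d+1),\qquad S=\{z\in\CC/\ZZ:\ |\Im z|<h\},
\]
where $h>0$ is small. On $\partial S$ the determinants and Green's functions are easy to describe. The maximum principle carries this information into $S$, with a loss governed by the zeros of the determinants. In Section \ref{sec:zeros} we show that, apart from edge effects, the real parts of the zeros follow $d$ orbits of the rotation. In Section \ref{sec:green} we show that each visit of these orbits near $x$ accounts for at most one eigenvalue.

A $2\times2$ cocycle is \emph{dominated} if it has a continuous invariant splitting into lines $E^u\oplus E^s$ such that $\|A_n|_{E^s}\|<\|A_n|_{E^u}\|$ everywhere, for some $n$. Domination persists under small perturbations, and the splitting varies continuously \cite[Sections 1.1 and 3]{AJS}.

\begin{thm}[{\cite[Theorems 1.2, 1.3 and Section 3]{AJS}}]\label{thm:AJS}
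Let $A$ be an analytic $2\times2$ cocycle over an irrational rotation, with $\det A\not\equiv0$ and distinct Lyapunov exponents. There is $h_0>0$ such that the top exponent of $A(\cdot+iy)$ is affine in $y\in[0,h_0)$, and $A(\cdot+iy)$ is dominated for $0<y<h_0$. The lines $E^u(z)$ and $E^s(z)$ are holomorphic in $0<\Im z<h_0$.
\end{thm}

\begin{lem}\label{lem:lines}
The number $\kappa(E_0)$ is a nonnegative integer. For arbitrarily small $h>0$ there are an open interval $I\ni E_0$, an integer $d'$, and continuous nonvanishing functions $\lambda,\theta$ on $\partial S\times\bar I$ with the following properties. For $z\in\partial S$, $E\in I$, and large $n$ and $|\Lambda|$,
\begin{gather}
f_n(z)=\theta(z)\prod_{k=0}^{n-1}\lambda(z+k\omega)\,\bigl(1+O(e^{-\gamma n})\bigr),\label{eq:prod}\\
|G_\Lambda(z;j,k)|\le Ce^{-\gamma|j-k|}.\label{eq:Gbdry}
\end{gather}
Moreover, $f_n$ has exactly $dn+d'$ zeros in $S$.
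\end{lem}

\begin{proof}
Take first $E=E_0$. The exponents of $A(\cdot+iy)$ are $L^a(y)$ and $D(y)+D(-y)-L^a(y)$. At $y=0$ they differ by $4\gamma$, so Theorem \ref{thm:AJS} applies. Decrease $h_0$ so that $B(x+iy)\ne0$ and $L^a(y)-D(\pm y)>3\gamma/2$ for $0<y<h_0$.

Neither coordinate axis is invariant under $A$. By holomorphy, for all $h$ outside a discrete subset of $(0,h_0)$ we have $E^u\ne\CC e_2$ and $E^s\ne\CC e_1$ on $\Im z=h$. Fix such an $h$. These properties, and domination, persist for $E$ in a small interval $\bar I$.

On $\Im z=h$, let $u(z)\in E^u(z)$ have first coordinate $1$. Define $\lambda$ and $\theta$ by $A(z)u(z)=\lambda(z)u(z+\omega)$ and $e_1-\theta(z)u(z)\in E^s(z)$. Neither function vanishes. If $I$ is small, the continuous functions
\[
\log(\|A|_{E^s}\|/|\lambda|),\qquad\log|b/\lambda|,\qquad\log|\tilde b/\lambda|
\]
have means less than $-5\gamma/4$ on this line. By unique ergodicity, their Birkhoff sums of length $n$ are at most $C-\gamma n$, uniformly in $z$ and $E$. The first of these bounds gives \eqref{eq:prod}. The other two, together with Cramer's rule
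\[
|G_{[s,t]}(z;j,k)|=\frac{|f_{[s,j-1]}(z)f_{[k+1,t]}(z)|}{|f_{[s,t]}(z)|}\prod_{i=j+1}^k|b(z+i\omega)|,\qquad j\le k,
\]
and its analogue with $\tilde b$ for $j>k$, give \eqref{eq:Gbdry}. The line $\Im z=-h$ is handled by complex conjugation.

For $E=E_0$ the function $\lambda$ is holomorphic near $\Im z=h$, and $\int\log|\lambda(x+iy)|\,dx=L^a(y)$ has slope $2\pi\kappa(E_0)\ge0$ there. So $\lambda$ has winding number $-\kappa(E_0)$ on this line, and by continuity the same holds for all $E\in I$. The zero count now follows from \eqref{eq:prod} and the argument principle.
\end{proof}

We fix such an $h$ with
\begin{equation}\label{eq:h}
h\le\min\{1,\gamma/(200P^2)\}.
\end{equation}
One more smallness condition, involving only $\omega,\gamma,d$, appears in the proof of Proposition \ref{prop:conv}. Unless stated otherwise, constants and the meaning of ``large'' may depend on $a,b,\omega,E_0,h$, but not on $E\in I$.

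For a finite sum of unit masses $Z=\sum_i\delta_{x_i}$ on $\TT$, put
\[
U_Z(x)=\sum_i\sum_{l\in\ZZ}\chi(x-x_i+l),\qquad\chi(u)=\log\coth\frac{\pi|u|}{4h}.
\]
Since $\int_\RR\chi=\pi h$, we have $\int_\TT U_Z=\pi hZ(\TT)$.

\begin{lem}\label{lem:pot}
Let $f$ be holomorphic near $\bar S$, with no zeros on $\partial S$. Let $x_i$ be the real parts of its zeros in $S$, and let $Z=\sum_i\delta_{x_i}$.
\begin{enumerate}
\item[(a)] If $F$ has values in a finite-dimensional normed space and $fF$ is holomorphic near $\bar S$, then $\|F(z)\|\le e^{U_Z(\Re z)}\max_{\partial S}\|F\|$ in $S$.
\item[(b)] Let $0<r\le1/4$ and $m\ge1$, and suppose $Z(J)\le m$ for all closed arcs $J$ of length $r$. Then for $t\ge2\pi mh/r$,
\[
\log\bigl(1+e^{U_Z-2t}\bigr)\le8me^{-t/(8m)}W,\qquad W(x):=1+\frac1{2m}\sum_{\|x-x_i\|<r}\Bigl(\frac r{\|x-x_i\|}\Bigr)^{1/4}.
\]
Moreover $\int_\TT W\le3$.
\end{enumerate}
\end{lem}

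\begin{proof}
(a) For $|\Im p|<h$, let $\beta_p(z)=\sinh\frac{\pi(z-p)}{4h}\big/\cosh\frac{\pi(z-\bar p)}{4h}$. This function vanishes at $p$, has modulus $1$ on $|\Im z|=h$, and satisfies $-\log|\beta_p(z)|\le\chi(\Re(z-p))$. Apply the maximum principle to the periodic subharmonic function $\log\|F\|+\sum_p\log|\beta_p|$, where $p$ runs over all lifts to $\CC$ of the zeros of $f$ in $S$.

(b) Since $u\coth u$ increases for $u>0$, we have $\chi(u)\le\chi(\max(|u|,r))+\log^+(r/|u|)$. The first terms contribute at most $4m\sum_{j\ge1}\chi(jr)\le2\pi mh/r\le t$ to $U_Z$. Hence $U_Z\le t+V$, where $V(x)=\sum_i\log^+(r/\|x-x_i\|)$. At most $2m$ terms of $V(x)$ are nonzero, so convexity of the exponential gives $e^{V/(8m)}\le W$. Now use $\log(1+u)\le8mu^{1/(8m)}$. Finally, $\int W=1+4rZ(\TT)/(3m)\le3$, because $Z(\TT)\le m(1+1/r)$.
\end{proof}

We will also use Green's formula in the following form. Let $Q$ be meromorphic near $\bar S$, with no zeros or poles on $\partial S$. Let $X$ be the signed measure on $\TT$ that gives mass $1$ to the real part of each zero in $S$, and mass $-1$ to that of each pole. Then for $\phi\in C^2(\TT)$,
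\begin{equation}\label{eq:green}
2\pi\int\phi\,dX=\iint_S\phi''(x)\log|Q(x+iy)|\,dx\,dy+\int_{\partial S}\phi(\Re z)\,d\arg Q(z).
\end{equation}

\section{Estimates for the Zeros of the Determinants}\label{sec:zeros}

For large $|\Lambda|$, let $Z_\Lambda=\sum_p\delta_{\Re p}$, where $p$ runs over the zeros of $f_\Lambda$ in $S$, and let $Z_n=Z_{[0,n-1]}$. Thus $Z_n(\TT)=dn+d'\le(d+1)n$. Define the translation $T$ on measures by $T\delta_x=\delta_{x-\omega}$, so that $Z_{\Lambda+k}=T^kZ_\Lambda$. We use the translation invariant norm
\[
\|X\|_*=\sup\Bigl\{\Bigl|\int\phi\,dX\Bigr|:\ |\phi|,|\phi'|,|\phi''|\le1\Bigr\}.
\]
Call a length $n$ \emph{$r$-spread} if $Z_n(J)\le Pnr$ for every closed arc $J$ of length $r$. The next two lemmas feed into each other.

\begin{lem}\label{lem:spread}
There is $C_\omega\ge1$, depending only on $\omega$ and $\tau$, with the following property. If $n$ is large, $\|Z_n-TZ_n\|_*\le\xi n$, and $(C_\omega\xi)^{1/(\tau+3)}\le r\le1/4$, then $n$ is $r$-spread.
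\end{lem}

\begin{proof}
Given $J$, rescale a fixed bump function to get $\phi\ge1_J$ with $\int\phi\le2r$ and $|\hat\phi(k)|\le Cr(1+r|k|)^{-\tau-4}$. By \eqref{eq:DC} and Fourier series, $\phi-\int\phi=\psi-\psi(\cdot-\omega)$ with $\|\psi\|_{C^2}\le C_\omega r^{-\tau-2}$. Therefore $Z_n(J)\le2r(d+1)n+C_\omega r^{-\tau-2}\xi n\le Pnr$.
\end{proof}

\begin{lem}\label{lem:add}
There are $c_2,C_2>0$, depending only on $\gamma$ and $d$, with the following property. Let $\ell$ be large and $1/\ell\le r\le1/4$. Suppose that the intervals $\Lambda_1$, $\Lambda_2$, $\Lambda_1\cap\Lambda_2$, $\Lambda_1\cup\Lambda_2$ have $r$-spread lengths in $[\ell,3\ell]$. Then
\[
\|Z_{\Lambda_1\cup\Lambda_2}+Z_{\Lambda_1\cap\Lambda_2}-Z_{\Lambda_1}-Z_{\Lambda_2}\|_*\le C_2\ell e^{-c_2/r}.
\]
\end{lem}

\begin{proof}
Let $Q=f_{\Lambda_1\cup\Lambda_2}f_{\Lambda_1\cap\Lambda_2}/(f_{\Lambda_1}f_{\Lambda_2})$ and $t=\gamma\ell/4$. The factors $\theta$ and $\lambda$ from \eqref{eq:prod} cancel in $Q$, so $|Q^{\pm1}-1|\le e^{-2t}$ on $\partial S$. Apply Lemma \ref{lem:pot} to $F=Q^{\pm1}-1$, with $f$ the product of the four determinants and $m=12P\ell r$. The condition on $t$ holds by \eqref{eq:h}. We obtain
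\[
\bigl|\log|Q(z)|\bigr|\le8me^{-c_2/r}W(\Re z),\qquad c_2=\gamma/(384P).
\]
This bounds the area integral in \eqref{eq:green}. After an integration by parts, the boundary integral is at most an absolute constant times $e^{-2t}\le e^{-c_2/r}$.
\end{proof}

The effect of adding one site on the left is described by
\[
X_n=Z_{[0,n]}-Z_{[1,n]}.
\]
This is an integer-valued signed measure with $X_n(\TT)=d$.

\begin{prop}\label{prop:conv}
There is $\sigma\in(0,1/4)$ such that every large $n$ is $r$-spread for $n^{-2\sigma}\le r\le1/4$, and $\|X_{n'}-X_n\|_*\le\exp(-n^\sigma)$ for all $n'\ge n$.
\end{prop}

\begin{proof}
Put $X_n'=Z_{[-n,0]}-Z_{[-n,-1]}$ and
\[
\xi_j=2^{-j}\max_{2^j\le n\le2^{j+1}}\max\{1,\|X_n\|_*,\|X_n'\|_*\}.
\]
We begin with a rough bound. By \eqref{eq:prod}, $Q=f_{[0,n]}/f_{[1,n]}$ converges uniformly on $\partial S$ to a continuous nonvanishing function. So, after an integration by parts, the boundary term in \eqref{eq:green} is bounded independently of $n$. By Lemma \ref{lem:pot}(a), $|\log|Q||\le C+U_Z$ in $S$, with $Z=Z_{[0,n]}+Z_{[1,n]}$. Hence $\|X_n\|_*\le C+2(d+1)h^2(n+1)$. The same holds for $X_n'$. Consequently
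\begin{equation}\label{eq:rough}
\xi_j\le Ph^2\quad\text{for all large }j.
\end{equation}

Let $r(\xi)=(2C_\omega\xi)^{1/(\tau+3)}$. Our last requirement on $h$ is that
\begin{equation}\label{eq:h2}
r(\xi)\le1/4\quad\text{and}\quad C_2e^{-c_2/r(\xi)}\le\xi/4\qquad\text{for }0<\xi\le Ph^2.
\end{equation}
It can be met because $C_\omega,c_2,C_2$ do not depend on $h$.

We have
\[
Z_n-TZ_n=X_n-T^nX_n',\qquad Z_{n+1}-TZ_{n+1}=X_n-T^{n+1}X_n'.
\]
So by Lemma \ref{lem:spread}, all lengths in $[2^j,2^{j+1}+1]$ are $r$-spread for $r(\xi_j)\le r\le1/4$. Note that $r(\xi_j)\ge2^{-j}$. Lemma \ref{lem:add}, with $\Lambda_1=[0,2^j]$ and $\Lambda_2=[1,n]$, gives
\begin{equation}\label{eq:dyadic}
\|X_n-X_{2^j}\|_*\le C_22^je^{-c_2/r(\xi_j)},\qquad2^j\le n\le2^{j+1},
\end{equation}
and the same holds for $X'$. By \eqref{eq:rough} and \eqref{eq:h2} it follows that $\xi_j\le\xi_{j-1}/2+\xi_j/4$. Thus $\xi_j\le\frac23\xi_{j-1}$ for large $j$, and $r(\xi_j)\le C2^{-3\sigma j}$ for some $\sigma\in(0,1/4)$. This proves the first claim. The second follows by summing \eqref{eq:dyadic} over dyadic scales.
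\end{proof}

Since $Z_{[s,t]}-Z_{[s',t]}=\sum_{k=s}^{s'-1}T^kX_{t-k}$, the proposition implies, for large $\ell$,
\begin{align}
\Bigl\|Z_n-\sum_{k=0}^{n-\ell-1}T^kX_\ell-T^{n-\ell}Z_\ell\Bigr\|_*&\le ne^{-\ell^\sigma}&&\text{if }n\ge\ell,\label{eq:tele}\\
\|Z_{\Lambda_1\cup\Lambda_2}+Z_{\Lambda_1\cap\Lambda_2}-Z_{\Lambda_1}-Z_{\Lambda_2}\|_*&\le|\Lambda_1\cup\Lambda_2|e^{-\ell^\sigma}&&\text{if }|\Lambda_1\cap\Lambda_2|\ge\ell.\label{eq:add}
\end{align}
We now use the positivity of $Z_n$ and the integrality of $X_\ell$ to find the $d$ orbits. Write
\[
\nu_\Lambda(x,r)=Z_\Lambda([x-r,x+r]),\qquad r^+=5r/4,\qquad\ell_N=\lceil(\log N)^{10/\sigma}\rceil.
\]
The number $\nu_\Lambda(x,r)$ bounds the number of zeros of $f_\Lambda$ in any closed disk of radius $r$ in $S$ whose center has real part $x$.

\begin{prop}\label{prop:orbits}
For large $N$ there are $\zeta_1,\dots,\zeta_d\in\TT$, depending on $N$ and $E$, such that the following hold for all $x\in\TT$ and $N^{-\tau-2}\le r\le N^{-1/2}$.
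\begin{enumerate}
\item[(a)] If $|\Lambda_1\cap\Lambda_2|\ge\ell_N$ and $|\Lambda_1\cup\Lambda_2|\le N$, then
\[\nu_{\Lambda_1\cup\Lambda_2}(x,r)\le\nu_{\Lambda_1}(x,r^+)+\nu_{\Lambda_2}(x,r^+).\]
\item[(b)] There is a set $\cA(x,r)\subset\ZZ$, meeting every interval of $\ell_N$ integers, such that
\[
\nu_\Lambda(x,r)\le\#\{(j,k):\ 1\le j\le d,\ k\in\Lambda,\ \|x+k\omega-\zeta_j\|\le r^+\}
\]
whenever $\ell_N\le|\Lambda|\le N$ and both endpoints of $\Lambda$ lie in $\cA(x,r)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell=\lceil(\log N)^{2/\sigma}\rceil$, $\rho=\exp(-\ell^\sigma/3)$ and $q=P\ell$. Then $\rho\le\exp(-(\log N)^2/3)$. Link two points $y,y'$ in the support of $X_\ell$ if $\|y-y'-k\omega\|\le\rho$ for some $|k|<q$.

We claim that $X_\ell(\cC)\ge0$ for each connected component $\cC$ of this graph. The set $\bigcup_{0\le k<q}(\cC-k\omega)$ is at distance more than $\rho$ from the corresponding sets of the other components. Choose $0\le\phi\le1$ equal to $1$ on the former and to $0$ on the latter, with $\|\phi\|_{C^2}\le C\rho^{-2}$. By \eqref{eq:tele},
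\[
0\le\int\phi\,dZ_{q+\ell}\le qX_\ell(\cC)+(d+1)\ell+1.
\]
So the integer $X_\ell(\cC)$ is greater than $-1$, which proves the claim.

Choose a base point in each $\cC$ and list it $X_\ell(\cC)$ times. Since $X_\ell(\TT)=d$, this gives $d$ points $\zeta_j$. Put $\Xi=\sum_j\delta_{\zeta_j}$. The total variation of $X_\ell$ is at most $C\ell$. Hence every point of a component with base point $\zeta$ lies within $C\ell\rho$ of $\zeta-k\omega$ for some $|k|\le C\ell^2$. Also, $T^k\delta_\zeta-\delta_\zeta$ is the image under $1-T$ of a signed measure with $|k|$ atoms. Therefore
\[
\|X_\ell-\Xi-(1-T)Y\|_*\le C\ell^2\rho
\]
for a signed measure $Y$ with at most $C\ell^3$ atoms. Substitute this in \eqref{eq:tele}. For $\Lambda=[s,t]$ with $\ell\le|\Lambda|\le N$ we get
\begin{equation}\label{eq:structure}
\Bigl\|Z_\Lambda-\sum_{k\in\Lambda}T^k\Xi-T^sY-T^tY'\Bigr\|_*\le CN\ell^2\rho,\qquad Y'=T^{1-\ell}\Bigl(Z_\ell-Y-\sum_{k=0}^{\ell-1}T^k\Xi\Bigr).
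\end{equation}

Let $\cA(x,r)$ consist of the $k$ for which $x+k\omega$ is at distance more than $r^+$ from the atoms of $Y$ and $Y'$. By \eqref{eq:DC}, each atom excludes at most one of any $\ell_N$ consecutive integers. There are at most $C\ell^3<\ell_N$ atoms, so $\cA(x,r)$ meets every such interval.

Finally, take $0\le\phi\le1$ equal to $1$ on $[x-r,x+r]$ and supported in $[x-r^+,x+r^+]$, with $\|\phi\|_{C^2}\le Cr^{-2}$. Test \eqref{eq:add} and \eqref{eq:structure} against $\phi$. The errors are less than $1$, and the quantities in (a) and (b) are integers, so both statements follow.
\end{proof}

\begin{proof}[Proof of part (ii) of the Main Theorem]
We first estimate the contribution of one edge. Let
\[
\cN(N)=\max_{x\in\TT}\ \min_{N/2\le t<N}\nu_{[0,t]}(x,N^{-\tau-1}).
\]
We claim that $\cN(N)\le d+\cN(4\ell_N)$ for large $N$. Fix $x$ and put $r=N^{-\tau-1}$. Choose $s\in[0,\ell_N)$ and $t\in[N/2,N)$ in $\cA(x,r^+)$. By Proposition \ref{prop:orbits}(b) and \eqref{eq:DC}, $\nu_{[s,t]}(x,r^+)\le d$. By the definition of $\cN$, there is $t'\in[2\ell_N,4\ell_N)$ with $\nu_{[0,t']}(x,r^+)\le\cN(4\ell_N)$. Proposition \ref{prop:orbits}(a), applied to $[0,t']$ and $[s,t]$, proves the claim.

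For some constant $C_3\ge1$ we have $4\ell_N\le(\log N)^{C_3}$. So $N\le u^{2C_3}$ implies $4\ell_N\le(\log u)^{2C_3}$, as long as $\log u\ge2C_3$. Thus the map $N\mapsto4\ell_N$ reaches a bounded range in at most $\log^*N$ steps. In that range we use $\cN(N)\le(d+1)N$, and we conclude that
\begin{equation}\label{eq:edge}
\cN(N)\le d\log^*N+C.
\end{equation}
The same argument applies with $[-t,0]$ in place of $[0,t]$.

Now take $N=n$. We may assume $r\ge n^{-\tau-1}$, since $K_n(2n^{-\tau-1})=1$. Choose $s\in[0,\ell_n)$ and $t\in[n-\ell_n,n)$ in $\cA(x,r^{++})$. As $(5/4)^3<2$, we have $\nu_{[s,t]}(x,r^{++})\le dK_n(2r)$. By \eqref{eq:edge} at the scale $4\ell_n$, there are an initial and a final subinterval of $[0,n-1]$, with lengths between $2\ell_n$ and $4\ell_n$, for each of which $\nu(x,r^{++})\le d\log^*n+C$. Two applications of Proposition \ref{prop:orbits}(a) give
\[
\nu_{[0,n-1]}(x,r)\le dK_n(2r)+2d\log^*n+C.\qedhere
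\]
\end{proof}

\section{Estimates for the Green's Function}\label{sec:green}

In this section $M$ is a large power of $2$ and $r_M=M^{-\tau-1}$. An interval $\Lambda$ is an \emph{$M$-window for $k$} if $[k-M,k+M]\subset\Lambda$ and $|\Lambda|\le PM$. We extend the rows of $G_\Lambda$ by zero and measure them in the norm
\[
\|v\|_k=\sup_je^{\gamma|j-k|/2}|v(j)|.
\]
To reach the exact power $d$ we cannot afford a constant factor at each scale. For this reason we run the induction on logarithmic means.

\begin{prop}\label{prop:mean}
Let $\Lambda$ be an $M$-window for $k$, and let $|\Im w|\le h/2$. The mean of $\log\|G_\Lambda(z;k,\cdot)\|_k$ over the circle $|z-w|=r_M$ is at most $d\log(1/r_M)+C$.
\end{prop}

\begin{proof}
By translation we may take $k=0$. Write $g_\Lambda(z)=G_\Lambda(z;0,\cdot)$, and let $\mu_\Lambda(r)$ be the mean of $\log\|g_\Lambda\|_0$ over $|z-w|=r$.

We first show that any two $M$-windows $\Lambda,\Lambda'$ satisfy
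\begin{equation}\label{eq:compare}
|\mu_\Lambda(r_M)-\mu_{\Lambda'}(r_M)|\le1/M.
\end{equation}
On $\partial S$, the resolvent identity and \eqref{eq:Gbdry} give
\[
|g_\Lambda(z)(j)-g_{[-M,M]}(z)(j)|\le Ce^{-\gamma M}\bigl(e^{-\gamma|j-M|}+e^{-\gamma|j+M|}\bigr).
\]
Hence $\|g_\Lambda-g_{\Lambda'}\|_0\le Ce^{-\gamma M/2}$ on $\partial S$. Since $g_\Lambda(H_\Lambda-E)$ is a unit vector, $\|g_\Lambda\|_0\ge c$ throughout $S$, and likewise for $\Lambda'$. Both lengths are $r$-spread with $r=M^{-2\sigma}$. Apply Lemma \ref{lem:pot} with $f=f_\Lambda f_{\Lambda'}$, $F=g_\Lambda-g_{\Lambda'}$, $m=2P^2Mr$ and $t=\gamma M/8$, as \eqref{eq:h} permits. We get
\[
\bigl|\log\|g_\Lambda(z)\|_0-\log\|g_{\Lambda'}(z)\|_0\bigr|\le\log\bigl(1+C\|F(z)\|_0\bigr)\le CM\exp(-cM^{2\sigma})W(\Re z).
\]
The mean of $\|\Re z-x_i\|^{-1/4}$ over a circle of radius $r_M$ is at most $Cr_M^{-1/4}$. So the mean of $W$ is bounded by a power of $M$, and \eqref{eq:compare} follows.

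Next apply Proposition \ref{prop:orbits}(b) with $N=PM$, $x=\Re w$ and $r=r_{M/2}$. Choose $\Lambda'$ with endpoints in $\cA(x,r)$ and $[-M,M]\subset\Lambda'\subset[-2M,2M]$. It is both an $M$-window and an $M/2$-window. By \eqref{eq:DC} each $\zeta_j$ contributes at most one pair $(j,k)$, so $f_{\Lambda'}$ has at most $d$ zeros $p_i$ in $|z-w|\le r_{M/2}$. The function $\log\|g_{\Lambda'}(z)\|_0+\sum_i\log|z-p_i|$ is subharmonic on this disk, so its circular means increase with the radius. Therefore
\[
\mu_{\Lambda'}(r_M)\le\mu_{\Lambda'}(r_{M/2})+d\log(r_{M/2}/r_M).
\]

Let $\mu^*(M)$ be the supremum of $\mu_\Lambda(r_M)+d\log r_M$ over all $w$, $E$ and $M$-windows $\Lambda$. We have shown that $\mu^*(M)\le\mu^*(M/2)+1/M$. At a fixed large initial scale, $\mu^*$ is finite by \eqref{eq:Gbdry} and Lemma \ref{lem:pot}(a). Summing over powers of $2$ completes the proof.
\end{proof}

Suppose in addition that $f_\Lambda$ has at most $d$ zeros in $|z-w|\le r_M$, all at distance at least $r_M/P$ from $w$. The sub-mean value inequality, applied to the subharmonic function used above, then gives
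\begin{equation}\label{eq:point}
|G_\Lambda(w;k,j)|\le Cr_M^{-d}e^{-\gamma|j-k|/2}.
\end{equation}
The next lemma shows that each nearby zero costs only one dimension.

\begin{lem}\label{lem:rank}
Let $\Gamma$ be a circle centered at $x$ that bounds a disk in $S$. Suppose that $f_\Lambda$ has no zeros on $\Gamma$ and $\nu$ zeros inside. Let $\widetilde G$ be the mean of $G_\Lambda$ over $\Gamma$. Then $\widetilde G(H_\Lambda(x)-E)=1-R$ with $\operatorname{rank}R\le\nu$.
\end{lem}

\begin{proof}
The identity holds with
\[
R=\frac1{2\pi i}\oint_\Gamma G_\Lambda(z)\frac{H_\Lambda(z)-H_\Lambda(x)}{z-x}\,dz.
\]
Let $\cO$ be the ring of functions holomorphic near the closed disk. The range of $R$ lies in the range of the linear map $v\mapsto\oint_\Gamma G_\Lambda(z)v(z)\,dz$ on $\cO^\Lambda$. This map vanishes on $(H_\Lambda(\cdot)-E)\cO^\Lambda$. By the Smith normal form over the principal ideal domain $\cO$, that subspace has codimension $\nu$.
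\end{proof}

\begin{proof}[Proof of part (i) of the Main Theorem]
It suffices to treat small $r$, since $K_{2n}$ is monotone and $c_0$ may be decreased. Let $M$ be the least power of $2$ with $4r_M\le r$, so that $r_M\ge cr$. Apply Proposition \ref{prop:orbits} with $N=PM$ and radius $3r_M$. Call $(j,k)$ a \emph{resonance at $k$} if $\|x+k\omega-\zeta_j\|\le4r_M$. By \eqref{eq:DC}, two resonances with the same $j$ are more than $5PM$ apart.

Partition $\ZZ$ into \emph{blocks} as follows. Take the maximal intervals in the union of the sets $[k-2M,k+2M]$ over all resonances, and make each remaining integer a block by itself. The number $\nu_\Delta$ of resonances in a block $\Delta$ is at most $d$. Otherwise $d+1$ consecutive resonances would lie within distance $d(4M+1)$ of each other, and two of them would have the same $j$.

Extend $\Delta$ on each side by between $M$ and $2M$ sites, to an interval $\Lambda_\Delta$ with endpoints in $\cA(x,3r_M)$. This adds no resonances, and $|\Lambda_\Delta|\le(d+1)(4M+1)\le PM$. So $\Lambda_\Delta$ is an $M$-window for every $k\in\Delta$, and $f_{\Lambda_\Delta}$ has at most $\nu_\Delta$ zeros in $|z-x|\le3r_M$. Choose a circle centered at $x$, with radius in $[r_M,2r_M]$, at distance at least $r_M/P$ from these zeros. Let $\widetilde G_\Delta$ and $R_\Delta$ be given by Lemma \ref{lem:rank}. By \eqref{eq:point},
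\begin{equation}\label{eq:param}
\operatorname{rank}R_\Delta\le\nu_\Delta,\qquad|\widetilde G_\Delta(k,j)|\le Cr_M^{-d}e^{-\gamma|j-k|/2}\quad\text{for }k\in\Delta.
\end{equation}

The blocks that meet $[0,n-1]$ lie in an interval of $n+2PM$ integers. If $n\ge2PM$, each $j$ has at most $K_{2n}(r)$ resonances there. Otherwise each $j$ has at most one. In both cases $\sum\nu_\Delta\le dK_{2n}(r)$, the sum being over these blocks.

Suppose that more than $dK_{2n}(r)+2$ eigenvalues of $H^{(n)}(x)$ lie within $\eta$ of $E$. Extend the eigenvectors by zero to $\ZZ$. By counting dimensions, their span contains a unit vector $\psi$ with
\[
\psi(0)=\psi(n-1)=0,\qquad R_\Delta(\psi|_{\Lambda_\Delta})=0\quad\text{for all blocks $\Delta$ meeting }[0,n-1].
\]
By the first condition, $\varphi=(H(x)-E)\psi$ is the extension by zero of $(H^{(n)}(x)-E)\psi$. Hence $\|\varphi\|_{\ell^2}\le\eta$. By the second condition,
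\[
\psi|_{\Lambda_\Delta}=\widetilde G_\Delta(H_{\Lambda_\Delta}(x)-E)(\psi|_{\Lambda_\Delta}).
\]
The vector $(H_{\Lambda_\Delta}(x)-E)(\psi|_{\Lambda_\Delta})$ differs from $\varphi|_{\Lambda_\Delta}$ only at the endpoints of $\Lambda_\Delta$. The differences are bounded multiples of the values of $\psi$ just outside $\Lambda_\Delta$. So \eqref{eq:param} gives, for every $k\in[0,n-1]$,
\[
|\psi(k)|\le Cr_M^{-d}\sum_je^{-\gamma|j-k|/2}|\varphi(j)|+Cr_M^{-d}\sum_{|j-k|>M}e^{-\gamma|j-k|/2}|\psi(j)|.
\]
By Young's inequality, $1\le Cr_M^{-d}\eta+Cr_M^{-d}e^{-\gamma M/2}$. The last term is less than $1/2$ for large $M$. Hence $\eta\ge cr^d$, which proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the eigenvalues, take $r=\frac13\min_{1\le k\le2n}\|k\omega\|$ in (i), so that $K_{2n}(r)=1$.

For the zeros, note that $K_n(2/n)\le4K$, where $K=K_n(1/(2n))$. The points $(k,l)\in\ZZ^2$ with $0\le k\le n-1$ and $|x+k\omega-l|\le1/(2n)$ lie in a parallelogram of area less than $1$. They are therefore collinear, and they form an arithmetic progression. If $K\ge2$, this gives $1\le q\le n/(K-1)$ with $\|q\omega\|\le1/(n(K-1))$. Thus $(K-1)^2\le(q\|q\omega\|)^{-1}$. The right side is at most $C(\log n)^\alpha$ under \eqref{eq:SDC}, and it is bounded if $\tau=1$. Now apply (ii).
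\end{proof}

\section{Optimality of the Estimates}

Here $E=0$. All our examples have an invariant line. Suppose that
\begin{equation}\label{eq:inv}
A(z)v(z)=\varrho(z)v(z+\omega),
\end{equation}
where $v\not\equiv0$ is analytic and periodic or antiperiodic, and $\varrho$ is analytic and real on $\TT$. Then the exponents of $A(\cdot+iy)$ are the means of $\log|\varrho|$ and $\log|B/\varrho|$ on $\Im z=y$. So $L(0)=\int_\TT\log|\varrho/b|$ whenever this integral is nonnegative. If it is positive, Jensen's formula shows that $2\kappa(0)$ is the number of zeros of $\varrho$ on $\TT$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a) and (b)]
Let $p(z)=\prod_{i=1}^{2\kappa}\sin\pi(z-x_i)$ with $x_i$ real, and let $\beta\not\equiv0$ be a real trigonometric polynomial. Let $u$ be either $1$ or $\sin\pi(z-\xi)$ with $\xi$ real. Put
\[
b(z)=p(z)p(z-\omega)\beta(z),\qquad w=b\beta,\qquad a(z)=p(z)\,\frac{u(z+\omega)+w(z)u(z-\omega)}{u(z)}.
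\]
For the second choice of $u$ we require $w(\xi)=1$, so that the fraction is analytic. A direct computation gives \eqref{eq:inv} with $v(z)=(p(z-\omega)u(z),u(z-\omega))$ and $\varrho(z)=p(z-\omega)$. If $\int\log|w|<0$, it follows that $L(0)=-\frac12\int\log|w|>0$ and $\kappa(0)=\kappa$. Observe that column $k$ of $H^{(n)}(z)$ is divisible by $p(z+k\omega)$.

For (b), take $p=\sin^{2\kappa}\pi z$ and $u=\beta=1$. Choose $x$ attaining the maximum in the definition of $K_n(r)$. On the span of the basis vectors $e_k$ with $\|x+k\omega\|\le r$ we have $\|H^{(n)}(x)\psi\|\le Cr^{2\kappa}\|\psi\|$. This gives the eigenvalues, by the min-max principle. The zeros come from the factor $\prod_{k=0}^{n-1}p(z+k\omega)$ of the determinant.

For (a), take $x_i=k_i\omega$, with distinct integers $k_i\ge1$ chosen so that all the $x_i$ lie in the same arc of $\TT\setminus\{0,-\omega\}$. Then $p(0)p(-\omega)>0$. Take $u=\sin\pi(z-\xi)$, where $\xi\ne0$ is small and $\|n\omega-\xi\|<e^{-n}$ for infinitely many $n$. The last condition holds on a dense $G_\delta$ set. Since $p(z)p(z-\omega)>0$ at $z=0$ and $z=\xi$, we can choose $\beta$ by interpolation so that
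\[
w(\xi)=1,\qquad w(0)=\frac{\sin\pi(\omega-\xi)}{\sin\pi(\omega+\xi)},\qquad\beta(\omega)=\beta(\xi-\omega)=0.
\]
Multiplying $\beta$ by a high power of $1-\sin^2\pi z\,\sin^2\pi(z-\xi)$ preserves these conditions and makes $\int\log|w|<0$. Now
\[a(0)=b(\omega)=0,\qquad a(\xi-\omega)=b(\xi-\omega)=0.\]
So for large $n$ the matrix $H^{(n)}(0)$ annihilates $e_0,e_{k_1},\dots,e_{k_{2\kappa}}$, and $\|H^{(n)}(0)e_{n-1}\|\le C\|n\omega-\xi\|$. The min-max principle gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Let $g$ be periodic, holomorphic and small on $|\Im z|<1$, and real on $\TT$. Define
\[
\frac1{s(z)}=\frac1{\sin2\pi z}+g(z)-e^{-1}g(z+\omega),\qquad a(z)=s(z+\omega)+e^{-1}s(z),\qquad b=e^{-1/2}s.
\]
The function $s$ is real analytic and has two zeros on $\TT$. Equation \eqref{eq:inv} holds with $v=(s,1)$ and $\varrho=s$, so $L(0)=1/2$ and $\kappa(0)=1$. The three-term recurrence for $f_n$ gives $f_n(z)=\Psi_n(z)\prod_{j=0}^ns(z+j\omega)$, where
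\[
\Psi_n(z)=\sum_{j=0}^n\frac{e^{-j}}{s(z+j\omega)}=\sum_{j=0}^n\varphi_j(z)+g(z)-e^{-n-1}g(z+(n+1)\omega),\qquad\varphi_j(z)=\frac{e^{-j}}{\sin2\pi(z+j\omega)}.
\]
We will use the poles of widely separated terms $\varphi_j$ to cancel the Taylor coefficients of $\Psi_n$ one at a time.

With $\delta_j(x)=\|2(x+j\omega)\|$, Cauchy's estimate gives
\begin{equation}\label{eq:der}
|\varphi_j^{(i)}(x)|\le e^{-j}\,i!\,(C/\delta_j(x))^{i+1}.
\end{equation}
Call $x$ \emph{$N$-good} if $\delta_j(x)\ge e^{-N-\sqrt j}$ for all $j\ge0$. The other points form a set of measure at most $Ce^{-N}$. At good points put $\Sigma_i(x)=\sum_{j\ge0}\varphi_j^{(i)}(x)$.

Start with a large $N_0$, an $N_0$-good point $x_0$, and $g_0=0$. For $m\ge1$ we construct integers $k_m$ and $N_m=k_m^2$, points $x_m$, and real trigonometric polynomials $g_m$ such that:
\begin{enumerate}
\item[(1)] $x_m$ is $N_m$-good, and $g_m^{(i)}(x_m)+\Sigma_i(x_m)=0$ for $0\le i<m$;
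\item[(2)] $\exp(N_{m-1}^{10})\le k_m\le2\exp(N_{m-1}^{10})$, and $x_m$ is within $2\exp(-\sqrt{k_m})$ of a pole of $\varphi_{k_m}$;
\item[(3)] $|g_m-g_{m-1}|\le\exp(-N_{m-1}^3)$ on $|\Im z|\le1$.
\end{enumerate}
In particular $m+2\le\log N_m$ and $|g_m|\le1$ at every stage.

\emph{The inductive step.} Suppose stage $m\ge0$ is complete. Put $N=N_m$ and $\varepsilon=\exp(-N^4)$. By \eqref{eq:der}, we can choose a real number $\Theta$ within $\varepsilon$ of $-g_m^{(m)}(x_m)-\Sigma_m(x_m)$, with $\varepsilon\le|\Theta|\le\exp(N^3)$.

By \eqref{eq:DC}, any $K$ consecutive multiples of $\omega$ are $CK^{-1/\tau}$-dense in $\TT$. The poles $-k\omega$ and $-k\omega+1/2$ of $\varphi_k$ have opposite residues. So we can find $k=k_{m+1}$ in the range required by (2), and a pole $p$ of $\varphi_k$ within $\exp(-N^9)$ of $x_m$, such that $\varphi_k^{(m)}$ has the sign of $\Theta$ just to the right of $p$. For small $t>0$, uniformly in $i$,
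\begin{equation}\label{eq:pole}
\varphi_k^{(i)}(p+t)=\pm(2\pi)^{-1}e^{-k}\,i!\,t^{-i-1}(1+O(t)).
\end{equation}
For $i=m$ the modulus exceeds $|\Theta|$ at $t=e^{-2k}$, and it is less than $\varepsilon$ at $t=e^{-\sqrt k}$. Hence $\varphi_k^{(m)}(p+t)=\Theta$ for some $t$ between these values. Let $x_{m+1}$ be a $k^2$-good point within $Ce^{-k^2}$ of $p+t$. By \eqref{eq:der} and \eqref{eq:pole},
\[
|\varphi_k^{(m)}(x_{m+1})-\Theta|\le\varepsilon,\qquad|\varphi_k^{(i)}(x_{m+1})|\le Ce^{-\sqrt k}|\Theta|\le\varepsilon\quad(i<m).
\]

Next we check that $\sum_{j\ne k}\varphi_j^{(i)}(x_{m+1})$ is within $\varepsilon$ of $\Sigma_i(x_m)$ for $i\le m$. If $j\le N^{12}$, then $\delta_j\ge\exp(-2N^6)$ between $x_m$ and $x_{m+1}$, so the $j$th term changes by at most $\exp(N^8-N^9)$. If $j>N^{12}$, then $\delta_j(x_m)\ge e^{-2\sqrt j}$. For such $j\ne k$ we also have $\delta_j(x_{m+1})\ge ck^{-4\tau}$ when $j\le k^4$, by \eqref{eq:DC}, and $\delta_j(x_{m+1})\ge e^{-2\sqrt j}$ when $j>k^4$. These three lower bounds all exceed $e^{-j/N}$. So the terms with $j>N^{12}$ in both sums are at most $e^{-j/2}$, and the assertion follows.

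The derivatives of $g_m$ of order at most $m$ also change by at most $\varepsilon$ between the two points. Altogether,
\[|g_m^{(i)}(x_{m+1})+\Sigma_i(x_{m+1})|\le4\varepsilon,\qquad0\le i\le m.\]
We cancel these $m+1$ numbers by adding to $g_m$ a real polynomial of degree at most $m$ in the local coordinate $\sin2\pi(z-x_{m+1})$. By Cauchy's estimates in this coordinate, its size on $|\Im z|\le1$ is at most $C^{m+1}\varepsilon\le\exp(-N^3)$. This completes stage $m+1$.

\emph{Counting the zeros.} Let $g=\lim g_m$. Fix a large $m$, and put $k=k_m$, $n=k^4$ and $\rho=\exp(-k^{1/3})=\exp(-n^{1/12})$. We have $|g-g_m|\le2\exp(-k^6)$, and $\delta_j(x_m)\ge e^{-2\sqrt j}$ for $j>n$. So (1) gives $|\Psi_n^{(i)}(x_m)|\le e^{-n/2}$ for $i<m$.

Let $p$ be the pole in (2), so that $|p-x_m|\le\rho/2$. On $|z-x_m|\le\rho$, the terms $\varphi_j$ with $j\le n$ and $j\ne k$ are bounded by $Cn^\tau e^{-j}$. Hence
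\[F(w)=(x_m+\rho w-p)\Psi_n(x_m+\rho w)\]
is holomorphic and bounded by $1$ on $|w|\le1$. It has modulus $e^{-k}/(2\pi)$ at a point of $|w|\le1/2$, and its Taylor coefficients of order less than $m$ are at most $e^{-n/2}$.

Suppose $F$ has only $\nu<m$ zeros $w_i$ in $|w|<1$. Write $F=F_0\prod_i(w-w_i)/(1-\bar w_iw)$, so that $0<|F_0|\le1$. By Harnack's inequality, $|F_0|^{-1}\le e^{10k}$ on $|w|\le1/2$. Compare the coefficients of $w^\nu$ in
\[\prod_i(w-w_i)=F\cdot F_0^{-1}\prod_i(1-\bar w_iw).\]
This gives $1\le m4^me^{10k-n/2}$, which is false. So $f_n$ has at least $m$ zeros within $\rho$ of $x_m$. Finally, (2) implies $N_m^{12}\le\exp(N_{m-1}^{12})$, and hence $\log^*n\le m+C$.
\end{proof}

The last example traps states by means of a good rational approximation. A mechanism of this kind is responsible for the poor regularity of the density of states in \cite{ALSZ}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(d)]
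Let $t(x)=1-e^{2\pi ix}$, $a=1+|t|^2$ and $b(x)=\overline{t(x-\omega)}$. Then \eqref{eq:inv} holds with $v=(B,1)$ and $\varrho=B$, so $L(0)=0$. Also
\[
\langle H(x)\psi,\psi\rangle=\sum_k|\psi(k+1)-t(x+k\omega)\psi(k)|^2.
\]
Take reduced approximations $p/q$ of $\omega$, with $q\to\infty$, such that $\delta=q|q\omega-p|=o(1/\log q)$. If $\|qy\|\ge1/20$, then $\sum_{j=0}^{q-1}\|y+jp/q\|^{-1}\le Cq\log q$. Since $|j\omega-jp/q|\le\delta/q$ for $j<q$, comparison with the rational rotation gives
\[
\sum_{j=0}^{q-1}\log|t(y+j\omega)|=\log|2\sin\pi qy|+O(\delta\log q).
\]

Replacing $y$ by $y+q\omega$ shifts $qy$ by $\pm\delta$ modulo $1$, with a fixed sign. So every interval of $\lceil2q/\delta\rceil$ integers contains, in its interior, a run of consecutive segments of length $q$ along which $\|qy\|$ decreases from $1/4+O(\delta)$ to $1/12+O(\delta)$ in steps of $\delta$. Here $y$ is the phase at the start of a segment.

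Solve $\psi(k+1)=t(x+k\omega)\psi(k)$ on this run, and set $\psi=0$ elsewhere. Since $2\sin(\pi/6)=1$, the solution first grows by a factor of at least $e^{c/\delta}$ and then decays by such a factor. Thus $\langle H(x)\psi,\psi\rangle\le e^{-c/\delta}\|\psi\|^2$. For $n=\lceil2q/\delta\rceil^2$ we obtain $\sqrt n$ such vectors in $[0,n-1]$, with disjoint and nonadjacent supports. As $H^{(n)}(x)\ge0$, it has at least $\sqrt n$ eigenvalues in $[0,e^{-c/\delta}]$. This proves (d), because $\log n=o(1/\delta)$.
\end{proof}

\begin{thebibliography}{ALSZ}

\bibitem[A]{A} A. Avila, \emph{Global theory of one-frequency Schr\"odinger operators}, Acta Math. 215 (2015), 1--54.

\bibitem[AJS]{AJS} A. Avila, S. Jitomirskaya and C. Sadel, \emph{Complex one-frequency cocycles}, J. Eur. Math. Soc. 16 (2014), 1915--1935.

\bibitem[ALSZ]{ALSZ} A. Avila, Y. Last, M. Shamis and Q. Zhou, \emph{On the abominable properties of the almost Mathieu operator with well-approximated frequencies}, Duke Math. J. 173 (2024).

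\bibitem[BV]{BV} I. Binder and M. Voda, \emph{An estimate on the number of eigenvalues of a quasiperiodic Jacobi matrix of size $n$ contained in an interval of size $n^{-C}$}, J. Spectr. Theory 3 (2013), 1--45.

\bibitem[GJ]{GJ} L. Ge and S. Jitomirskaya, \emph{Supercritical Anderson localization for Diophantine frequencies}, arXiv:2612.25132.

\bibitem[GT]{GT} W. Geng and K. Tao, \emph{Large deviation theorems for Dirichlet determinants of analytic quasi-periodic Jacobi operators with Brjuno--R\"ussmann frequency}, arXiv:1906.11136.

\bibitem[GS1]{GS08} M. Goldstein and W. Schlag, \emph{Fine properties of the integrated density of states and a quantitative separation property of the Dirichlet eigenvalues}, Geom. Funct. Anal. 18 (2008), 755--869.

\bibitem[GS2]{GS11} M. Goldstein and W. Schlag, \emph{On resonances and the formation of gaps in the spectrum of quasi-periodic Schr\"odinger equations}, Ann. of Math. 173 (2011), 337--475.

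\bibitem[HS1]{HS1} R. Han and W. Schlag, \emph{Avila's acceleration via zeros of determinants, and applications to Schr\"odinger cocycles}, arXiv:2212.05988.

\bibitem[HS2]{HS2} R. Han and W. Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Jacobi block matrices}, arXiv:2511.07607.

\bibitem[TV]{TV} K. Tao and M. Voda, \emph{H\"older continuity of the integrated density of states for quasi-periodic Jacobi operators}, J. Spectr. Theory 7 (2017), 361--386.

\bibitem[YY]{YY} J. Ye and J. You, \emph{Sharpness of the acceleration-dependent H\"older exponent for the integrated density of states}, arXiv:2611.15014.

\end{thebibliography}
\end{document}
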